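# Coquasitriangular inhomogeneous quantum groups over an arbitrary Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the coquasitriangular Hopf algebras obtained from an arbitrary Hopf algebra $A$ by adjoining translations. No commutation relations are assumed. Podleś's vanishing conditions are replaced by two quadratic equations, which have solutions in cases where neither of his conditions holds. We also give a complete invariant for twisting by 2-cocycles trivial on $A$. As an application, we classify the finite-dimensional coquasitriangular Hopf algebras with the dual Chevalley property in terms of the semisimple ones.

## 1. Setting

The ground field is $\mathbb C$. Let $A$ be a Hopf algebra and $\mathcal C$ its category of finite-dimensional right comodules. The symbols $X,Y$ always denote objects of $\mathcal C$, and $u_X$ is the matrix of coefficients of $X$. For matrices $M,M'$ over an algebra, $M\otimes M'$ has entries $M_{ij}M'_{kl}$. Numerical subscripts on maps give positions in a tensor product, as in $R_1=R\otimes1$ and $Z_2=1\otimes Z$.

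A *coquasitriangular (CQT) structure* on a Hopf algebra is a bilinear form $\mathcal R$ for which
$$c(x\otimes x')=x'_{(0)}\otimes x_{(0)}\,\mathcal R(x_{(1)},x'_{(1)})$$
is a braiding on comodules. It is *cotriangular* if this braiding is symmetric. A comodule is *transparent* if its double braiding with every comodule is the identity.

Fix a comodule $V=\mathbb C^N$ in $\mathcal C$ and put $\Lambda=u_V$.

**Definition.** An *affine extension* of $(A,V)$ is a Hopf algebra $B$ containing $A$ as a Hopf subalgebra, together with a column $y=(y_i)_{i=1}^N$ of elements of $B$, such that:

- $A$ and the $y_i$ generate $B$ as an algebra;
- $\Delta y_i=\sum_j\Lambda_{ij}\otimes y_j+y_i\otimes1$;
- $1,y_1,\dots,y_N$ are left linearly independent over $A$.

Then $P=V\oplus\mathbb Ce$ is a $B$-comodule with matrix $u_P=\begin{pmatrix}\Lambda&y\\0&1\end{pmatrix}$.

Let $f:A\to\operatorname{End}V$ be a unital homomorphism. An *$f$-derivation* is a linear map $\gamma:A\to V$ with $\gamma(aa')=\gamma(a)\varepsilon(a')+f(a)\gamma(a')$. Define $G_X:X\otimes V\to V\otimes X$ and $\gamma_X:X\to V\otimes X$ by
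$$G_X(x\otimes v)=f(x_{(1)})v\otimes x_{(0)},\qquad \gamma_X(x)=\gamma(x_{(1)})\otimes x_{(0)}.$$
Put $R=G_V$.

A *triple* $(f,\eta,T)$ consists of such an $f$ with $R^2=1$, an $f$-derivation $\eta$, and $T\in V\otimes V$ with $RT=-T$. Put $Z=\eta_V$. Following Podleś and Woronowicz [PW1], let $B(f,\eta,T)$ be the algebra generated by $A$ and $y$ with relations
$$y\otimes u_X=G_X(u_X\otimes y)+\eta_Xu_X-(\Lambda\otimes u_X)\eta_X,\tag{1}$$
$$(R-1)\big(y\otimes y-Zy+T-(\Lambda\otimes\Lambda)T\big)=0.\tag{2}$$
The two obstructions that appear in [P] are
$$\tau_X=(R_1-1)\big[(1\otimes\eta_X)\eta_X-Z_1\eta_X+T\otimes1_X-(1\otimes G_X)(G_X\otimes1)(1_X\otimes T)\big],$$
$$\omega=\operatorname{Alt}\,(Z_1-Z_2)T,\qquad\text{where }\operatorname{Alt}=(1-R_1+R_2R_1)(1-R_2).$$

We use the following sets, which depend only on $f$.

- $\mathrm{CQT}_f(A)$ is the set of CQT structures $r$ on $A$ for which $V$ is transparent and $r(\cdot,\Lambda)=f$. Equivalently, $c_{X,V}=G_X=c_{V,X}^{-1}$ for all $X$.
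- $\mathrm{Der}$ is the space of $f$-derivations $\alpha$ for which every $\alpha_X$ is colinear, and $\mathrm{Der}^\pm=\{\alpha\in\mathrm{Der}:R\alpha_V=\pm\alpha_V\}$.
- $I^\pm$ is the space of coinvariant $t\in V\otimes V$ with $Rt=\pm t$.

## 2. Known and new results

### Known results

The best general result I know is Podleś's [P, Theorem 3.1]. It assumes:

1. $A$ is cosemisimple and $V$ is simple.
2. $\operatorname{Hom}^A(X\otimes Y,V\otimes X\otimes Y)=0$ for all simple $X,Y$.
3. $B=B(f,\eta,T)$ for a triple satisfying the consistency conditions of [PW1] and $\omega=0$.
4. $I^-=0$.
5. For the given CQT structure $r$ on $A$ and each simple $X$, both $c_{X,V}$ and $c_{V,X}^{-1}$ are scalar multiples of $G_X$.

It concludes that $r$ extends to $B$ if and only if $\tau=0$ and the scalars equal $1$. The extensions are parametrized by those $m\in I^+$ that satisfy a further invariance condition.

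Outside these hypotheses there are individual examples, notably the formal $R$-matrix of the three-dimensional quantum Euclidean algebra [CGST]. Formal *cochain* twists for $\kappa$-Poincaré algebras are constructed in [YZ]. The Poisson analogue of quantum Poincaré groups is studied in [Z].

In finite dimension, the triangular case is classified in [AEG, EG]. Bontea and Nikshych [BN] classify the pointed CQT Hopf algebras up to twisting. Yu [Y] studies finite braided categories with the Chevalley property by quiver methods and describes those of finite representation type.

### New results

A *datum* is a quintuple $d=(r,\eta,T,\beta,m)$ in which $r$ is a CQT structure on $A$ making $V$ transparent, $(f,\eta,T)$ is a triple with $f=r(\cdot,\Lambda)$, $\beta\in\mathrm{Der}^-$, $m\in I^+$, and
$$\boxed{\ \tau_X=(\beta_V\otimes1)\beta_X\ \text{ for all }X,\qquad \omega=-2(\beta_V\otimes1)m.\ }\tag{$*$}$$

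**Theorem A.** Let $A$ and $V$ be arbitrary.

**(a)** For every datum $d$, the algebra $B(f,\eta,T)$ is an affine extension. It is a free left $A$-module on any monomial basis of $\operatorname{Sym}_R=\mathbb C\langle y\rangle/((1-R)(y\otimes y))$. It has a unique CQT structure $\mathcal R$ extending $r$ such that
$$\mathcal R(a,y)=(\eta+\beta)(a),\quad \mathcal R^{-1}(y,a)=(\eta-\beta)(a),\quad \mathcal R(y_j,y_i)=m_{ij}-2T_{ij}.\tag{3}$$
Denote this CQT Hopf algebra by $B(d)$.

**(b)** Every affine extension with a CQT structure is isomorphic, by a map fixing $A$ and $y$, to $B(d)$ for exactly one datum $d$.

**(c)** Suppose that $B=B(f,\eta,T)$ is an affine extension. Its CQT structures are in bijection with
$$\mathrm{CQT}_f(A)\times\mathrm{Der}^+\times I^-\times\{(\beta,m)\in\mathrm{Der}^-\times I^+:(*)\text{ holds}\}.$$
The element $(r,\alpha,t,\beta,m)$ corresponds to the datum $(r,\eta+\alpha,T+t,\beta,m)$.

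**(d)** $B(d)$ is cotriangular if and only if $r$ is cotriangular, $\beta=0$ and $m=0$.

**(e)** Suppose that $B(d)$ is a Hopf $*$-algebra with $A^*=A$, $\Lambda_{ij}^*=\Lambda_{ij}$ and $y_i^*=y_i$. Then $\mathcal R(x,x')=\overline{\mathcal R(x'^*,x^*)}$ holds identically if and only if it holds for $r$, the matrix $m-2T$ is Hermitian, and $(\eta+\beta)(a)=\overline{(\eta-\beta)(S(a^*))}$ for all $a\in A$.

Thus all five hypotheses of Podleś's theorem are removed. Even the relations (1), (2) and $R^2=1$ become conclusions. Section 7 recovers his theorem and gives CQT examples with $\tau\ne0$ and $\omega\ne0$.

A *relative twist* is a twist by a convolution-invertible normalized 2-cocycle whose restriction to $A\otimes A$ is $\varepsilon\otimes\varepsilon$.

**Theorem B.** $B(d)$ is isomorphic to a relative twist of $B(d')$, by an isomorphism of CQT Hopf algebras fixing $A$ and $y$, if and only if $(r,\beta,m)=(r',\beta',m')$.

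In particular, the braided category of $B(d)$-comodules does not depend on $\eta$ and $T$.

If $A$ is finite-dimensional, semisimple and CQT, its transparent comodules form a symmetric fusion category. This category has a super fibre functor by Deligne's theorem [D]. Call a transparent comodule *purely odd* if its image is purely odd.

**Theorem C.** Up to isomorphism, the finite-dimensional CQT Hopf algebras whose coradical is a Hopf subalgebra are exactly the $B(r,0,T,0,m)$, where:

- $(A,r)$ is a semisimple CQT Hopf algebra;
- $V$ is a purely odd transparent comodule and $m\in I^+$;
- $RT=-T$, and $c_{X,V\otimes V}(x\otimes T)=T\otimes x$ for all $X$ and $x\in X$.

Such an algebra has coradical $A$ and dimension $2^{\dim V}\dim A$. It is a relative twist of the bosonization $B(r,0,0,0,m)$.

Theorem C assumes neither pointedness nor cotriangularity, nor any restriction on representation type. All three theorems are relative to $A$: as in [P], its CQT structures are taken as input.

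## 3. The braid relations

Let $(r,\eta,T,\beta,m)$ satisfy all the conditions on a datum except possibly $(*)$. The $R_i$ then generate actions of the symmetric groups.

For an $f$-derivation $\gamma$, the map $\gamma_X$ is natural in $X$, and
$$\gamma_{X\otimes Y}=\gamma_X\otimes1+(G_X\otimes1)(1\otimes\gamma_Y).$$
For $\alpha\in\mathrm{Der}$, naturality with respect to $\alpha_X$ gives
$$(1\otimes\alpha_X)\gamma_X=(\gamma_V\otimes1)\alpha_X+R_1(1\otimes\gamma_X)\alpha_X.$$
Taking $\gamma=\eta$ and $\gamma=\alpha$, we obtain
$$(R_1-1)\big[(1\otimes\eta_X)\alpha_X+(1\otimes\alpha_X)\eta_X-Z_1\alpha_X\big]=0,\tag{4}$$
$$(R_1-1)(1\otimes\alpha_X)\alpha_X=-(\alpha_V\otimes1)\alpha_X.\tag{5}$$
For coinvariant $t\in V\otimes V$, naturality also gives
$$\gamma_{V\otimes V}\,t=0,\qquad c_{X,V\otimes V}(x\otimes t)=t\otimes x.\tag{6}$$

Put $b=\beta_V$, $\eta^\pm=\eta\pm\beta$, $Z^\pm=Z\pm b$ and $s=m-2T$. Since $Rb=-b$, we have $Z^+-RZ^-=(1-R)Z$. Define invertible maps $c_X^\pm:X\otimes P\to P\otimes X$ and $Q\in\operatorname{End}(P\otimes P)$ by
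$$\begin{gathered}
c_X^\pm|_{X\otimes V}=G_X,\qquad c^\pm_X(x\otimes e)=\eta_X^\pm x+e\otimes x,\\
Q|_{V\otimes P}=c_V^+,\qquad Q|_{P\otimes V}=(c_V^-)^{-1},\qquad Q(e\otimes e)=s+e\otimes e.
\end{gathered}\tag{7}$$
Thus $Q(v\otimes e)=Z^+v+e\otimes v$ and $Q(e\otimes v)=v\otimes e-RZ^-v$. The maps $c_X^\pm$ are natural in $X$, and $c^\pm_{X\otimes Y}=(c^\pm_X\otimes1)(1\otimes c^\pm_Y)$.

A *letter* is either $P$ or an object of $\mathcal C$, which we take to be small. A *word* is a tensor product of letters. The *crossings* are the braidings $c_{X,Y}$ of $\mathcal C$ together with
$$c_{X,P}=c_X^+,\qquad c_{P,X}=(c_X^-)^{-1},\qquad c_{P,P}=Q.$$
Extend them to words by the hexagon rules.

A linear map $h:w\to w'$ between words *slides past* a letter $L$ placed on its right if $c_{w',L}(h\otimes1)=(1\otimes h)c_{w,L}$. Sliding past a letter placed on the left is defined symmetrically. For a fixed letter and side, sliding maps are closed under linear combinations, composition, tensor products and inverses.

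The braid relation $\mathrm{Br}(U,W,L)$ on $U\otimes W\otimes L$ says that $c_{U,W}$ slides past $L$ on its right. The same equation says that $c_{W,L}$ slides past $U$ on its left.

Call the following maps *basic*: colinear maps between words in $\mathcal C$, the inclusion $\iota:V\to P$, and the quotient map $p:P\to\mathbb C$. Basic maps slide past all letters on both sides. For colinear maps this follows from naturality and multiplicativity. For $\iota$ and $p$ it follows from (7).

**Lemma 1.** The braid relations hold for all triples of letters if and only if $(*)$ holds.

*Proof.* The difference $c_X^+-c_X^-=2(\iota\otimes1)\beta_X(1\otimes p)$ is built from basic maps. Hence $c_{X,P}$ slides past a letter exactly when $c_{P,X}$ does:
$$\mathrm{Br}(X,P,L)\iff\mathrm{Br}(P,X,L),\qquad \mathrm{Br}(L,X,P)\iff\mathrm{Br}(L,P,X).$$
Since $c_{X,Y}$ is basic, all relations with at most one $P$ hold. The relations with two $P$'s are equivalent to $\mathrm{Br}(X,P,P)$.

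*Two letters $P$.* Consider the difference of the two sides of $\mathrm{Br}(X,P,P)$:
$$(Q\otimes1)(1\otimes c_X^+)(c_X^+\otimes1)-(1\otimes c_X^+)(c_X^+\otimes1)(1\otimes Q).$$
Because $\iota$ slides, it vanishes on $X\otimes V\otimes P$ and $X\otimes P\otimes V$. Because $p$ slides, its image lies in $V\otimes V\otimes X$. By (7), its value on $x\otimes e\otimes e$ is
$$(R_1-1)\big[(1\otimes\eta_X^+)\eta_X^+-Z_1\eta_X^+\big]x+s\otimes x-c_{X,V\otimes V}(x\otimes s).$$
By (4), (5) and (6), this equals $\tau_Xx-b_1\beta_Xx$. So these relations are equivalent to the first equation of $(*)$.

*Three letters $P$.* Assume the first equation. In the same way, $Q_1Q_2Q_1-Q_2Q_1Q_2$ vanishes on tensors with a factor in $V$ and has image in $V^{\otimes3}$. On $e^{\otimes3}$, the $V^{\otimes3}$-components of its two terms are
$$(1-R_1)Z_1s+R_1Z_2^+s\qquad\text{and}\qquad(1-R_2)Z_2s-R_2R_1Z_1^-s.$$
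Since $\eta_{V\otimes V}=Z_1+R_1Z_2$ and $R_1b_1=-b_1$, their difference is
$$(1-R_1+R_2R_1)\,\eta_{V\otimes V}\,s+(R_1b_2+R_2b_1)s.\tag{8}$$

We have $\eta_{V\otimes V}m=0$ by (6), and $R_2\eta_{V\otimes V}T=\eta_{V\otimes V}RT=-\eta_{V\otimes V}T$ by naturality. So the first summand of (8) is $-\operatorname{Alt}\,\eta_{V\otimes V}T=-\omega$.

Naturality of the braiding gives $R_2R_1b_2=b_1R$, that is, $R_1b_2=R_2b_1R$. So the second summand is
$$R_2b_1(R+1)s=2R_2b_1m=2R_1b_2m=-2b_1m,$$
where the last step is (6) for $\gamma=\beta$. Thus (8) equals $-\omega-2b_1m$. ∎

## 4. A PBW theorem for two data

We treat two data at once, as in Bichon's cogroupoids [B]. The last step of the proof adapts the classical symmetric-group proof of the Poincaré–Birkhoff–Witt theorem.

Let $d,d'$ be data with the same $r,\beta,m$. Primes denote objects attached to $d'$. Let $E=E(d,d')$ be generated by $A$ and $y$ with relations
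$$y\otimes u_X=G_X(u_X\otimes y)+\eta_Xu_X-(\Lambda\otimes u_X)\eta'_X,\tag{9}$$
$$(1-R)(y\otimes y)=(1-R)Zy+s-(\Lambda\otimes\Lambda)s'.\tag{10}$$
Then $E(d,d)=B(f,\eta,T)$. Let $F_nE$ be the filtration by degree in $y$.

**Proposition 2.** We have $\operatorname{gr}E=B(f,0,0)$, and this is $A\otimes\operatorname{Sym}_R$ as a graded left $A$-module. Moreover, (9) and (10) are equivalent to the relations
$$c_{U,W}(u_U\otimes u_W)=(u_W\otimes u_U)c'_{U,W}\quad\text{for all letters }U,W.\tag{11}$$

*Proof.* **Step 1: a bimodule.** Let $\Gamma$ be the free left $A$-module on $y_1,\dots,y_N,z$. For $a\in A$, define a left $A$-linear operator of right multiplication by $za=az$ and
$$ya=f(a_{(1)})a_{(2)}y+\big(\eta(a_{(1)})a_{(2)}-\Lambda a_{(1)}\eta'(a_{(2)})\big)z.$$
Put $\mathbf P=\begin{pmatrix}\Lambda z&y\\0&z\end{pmatrix}$. Since $G_X$ and $\beta_X$ are colinear, the definition gives, for either sign,
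$$\mathbf P\otimes u_X=c_X^\pm\,(u_X\otimes\mathbf P)\,(c_X'^{\pm})^{-1}.\tag{12}$$
Multiplicativity of $c^+$ and $c'^+$ now gives $(\mathbf P\otimes u_X)\otimes u_Y=\mathbf P\otimes u_{X\otimes Y}$. Hence $\Gamma$ is an $A$-bimodule.

Write products in the tensor algebra $T_A(\Gamma)$ by juxtaposition. Its component $\Gamma^n$ of degree $n$ is a free left $A$-module on the monomials of length $n$ in the $y_i$ and $z$.

**Step 2: a braid operator.** Define a left $A$-linear map $\sigma:\Gamma^2\to\Gamma^2$ by $\sigma(yz)=zy$, $\sigma(zy)=yz$, $\sigma(z^2)=z^2$, and
$$\sigma(y\otimes y)=R(y\otimes y)+Z^+yz-RZ^-zy+\big(s-(\Lambda\otimes\Lambda)s'\big)z^2.$$
Then $\sigma$ interchanges $gz$ and $zg$ for every $g\in\Gamma$. We claim that
$$\sigma(\mathbf P\otimes\mathbf P)=Q(\mathbf P\otimes\mathbf P)Q'^{-1}.\tag{13}$$

On the column $e\otimes e$ this is the definition, because $Q'^{-1}(e\otimes e)=e\otimes e-Rs'$. On the columns $V\otimes P$, the two sides are
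$$(\Lambda\otimes\mathbf P)z\qquad\text{and}\qquad(c_V^-)^{-1}(\mathbf P\otimes\Lambda)c_V'^-\,z.$$
On the columns $P\otimes V$, they are
$$z(\mathbf P\otimes\Lambda)\qquad\text{and}\qquad z\,c_V^+(\Lambda\otimes\mathbf P)(c_V'^+)^{-1}.$$
In both cases they agree by (12), which proves (13).

Put $K=(1\otimes c_X^+)(c_X^+\otimes1)$. By (12) and (13),
$$\sigma(\mathbf P\otimes\mathbf P\otimes u_X)=KQ_2\,(u_X\otimes\mathbf P\otimes\mathbf P)\,(K'Q'_2)^{-1},$$
$$\sigma(\mathbf P\otimes\mathbf P)\otimes u_X=Q_1K\,(u_X\otimes\mathbf P\otimes\mathbf P)\,(Q'_1K')^{-1}.$$
These are equal by $\mathrm{Br}(X,P,P)$ for $d$ and $d'$. So $\sigma$ is a bimodule map, and it defines operators $\sigma_i$ on $\Gamma^n$.

The entries of $\mathbf P^{\otimes3}$ generate $\Gamma^3$ as a left module. By (13) and $\mathrm{Br}(P,P,P)$ for $d$ and $d'$, the $\sigma_i$ therefore satisfy the braid relations.

Finally, $(1+R)s=(1+R)s'=2m$ is coinvariant. Applying the definition twice gives
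$$(\sigma^2-1)(y\otimes y)=2b\,(zy-yz).\tag{14}$$

**Step 3: multiplication by $z$ is injective.** Let $\hat E=T_A(\Gamma)/(\operatorname{im}(1-\sigma))$, so that
$$\hat E_n=\Gamma^n\Big/\sum_i\operatorname{im}(1-\sigma_i).$$
The element $z$ is central in $\hat E$, and $E=\hat E/(z-1)$.

Let $M_n\subset\Gamma^n$ be the left submodule spanned by the monomials containing $z$. Deleting one $z$ defines a left linear surjection $\kappa:M_n\to\hat E_{n-1}$. The choice of $z$ is immaterial, because $z$ is central in $\hat E$. Since $z$ commutes with $A$ in $\Gamma$, we have $\kappa(gzg')=gg'$ for all homogeneous $g,g'$ of total degree $n-1$.

Each $\sigma_i$ preserves $M_n$ and satisfies $\kappa\sigma_i=\kappa$. Indeed, it either moves the chosen $z$ or acts on two other adjacent factors.

Hence the $\sigma_i$ act on the exact sequence
$$0\to\hat E_{n-1}\to\Gamma^n/\ker\kappa\to\Gamma^n/M_n\to0,$$
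and they act trivially on the first term. By (14), $\sigma_i^2=1$ on the middle term. So this is a sequence of modules over the symmetric group $\mathfrak S_n$, and taking coinvariants is exact.

The image of $g\in M_n$ in $\hat E_n$ is $z\kappa(g)$, so $\ker\kappa$ maps to zero in $\hat E_n$. The coinvariants of the middle term are therefore $\hat E_n$. On the last term, $\sigma_i$ acts by $y^{\otimes n}\mapsto R_iy^{\otimes n}$. We obtain an exact sequence
$$0\to\hat E_{n-1}\xrightarrow{\ z\ }\hat E_n\to A\otimes\operatorname{Sym}^n_R\to0.$$

Now $E$ is the direct limit of the $\hat E_n$ under multiplication by $z$. Thus $F_nE=\hat E_n$ and $\operatorname{gr}E=A\otimes\operatorname{Sym}_R$. The natural surjections $A\otimes\operatorname{Sym}_R\to B(f,0,0)\to\operatorname{gr}E$ are consequently bijective.

Passing to $E$ in (12) and (13) gives (11). Conversely, (9) and (10) are blocks of (11). ∎

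## 5. Proof of Theorem A

We use two known facts.

**Extension criterion** [P, Proposition 1.1 and Theorem 1.1]. Let an algebra be generated by the entries of matrices $u_U$, indexed by letters, with $u_{\mathbb C}=1$. Suppose its other defining relations say that certain linear maps between words are intertwiners. Then it is a bialgebra in which the $u_U$ are corepresentations. Given crossings that are trivial on the letter $\mathbb C$, there is a CQT structure inducing them if and only if they are intertwiners and all the defining maps slide past all letters on both sides. This structure is unique.

**Takeuchi's lemma** [M, Lemmas 5.2.10 and 5.3.4]. The bottom term of a coalgebra filtration contains the coradical. A linear map from the coalgebra to an algebra is convolution invertible if its restriction to that term is.

### Part (a)

By Proposition 2 with $d'=d$, the algebra $B=B(f,\eta,T)$ has the stated basis. In particular $A$ embeds in $B$, and $1,y_1,\dots,y_N$ are left independent over $A$.

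By Tannaka reconstruction, $A$ is presented by the $u_X$, with all colinear maps between words as intertwiners. By (11), $B$ is then presented by the $u_U$, with the basic maps and the crossings as intertwiners. The basic maps slide, and the crossings slide by Lemma 1.

The extension criterion makes $B$ a bialgebra with a unique CQT structure inducing the crossings (7). Prescribing these crossings is equivalent to (3). The filtration $F_n$ is a coalgebra filtration with $F_0=A$, so $B$ has an antipode by Takeuchi's lemma.

### Part (b)

Let $B$ be an affine extension with a CQT structure $\mathcal R$, and let $r$ be the restriction of $\mathcal R$ to $A$. The maps $a\mapsto\mathcal R(a,u_P)$ and $a\mapsto\mathcal R^{-1}(u_P,a)$ are unital homomorphisms on $A$. Write them as
$$\begin{pmatrix}f^+&\eta^+\\0&\varepsilon\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}f^-&\eta^-\\0&\varepsilon\end{pmatrix}.$$
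The associated maps $G_X^\pm$ are $c_{X,V}$ and $c_{V,X}^{-1}$. Colinearity of $c_{X,P}$ and $c_{P,X}^{-1}$ gives
$$y\otimes u_X=G_X^\pm(u_X\otimes y)+\eta_X^\pm u_X-(\Lambda\otimes u_X)\eta_X^\pm.$$

Subtract these two identities and use the independence of $1,y_1,\dots,y_N$. The coefficients of the $y_i$ give $G_X^+=G_X^-$. So $f^+=f^-=:f$, the comodule $V$ is transparent in $\mathcal C$, and $R^2=1$. The constant term shows that $\beta=\frac12(\eta^+-\eta^-)$ lies in $\mathrm{Der}$. Relation (1) holds with $\eta=\frac12(\eta^++\eta^-)$.

By naturality with respect to $\iota$ and $p$, the braiding $c_{P,P}$ has the form (7) for some $s\in V\otimes V$. Its colinearity, applied to $e\otimes e$, gives
$$(1-R)(y\otimes y)=(1-R)Zy+(1+R)\beta_Vy+s-(\Lambda\otimes\Lambda)s.$$
Apply $1+R$ and use independence again. We find that $R\beta_V=-\beta_V$ and that $m=\frac12(1+R)s$ is coinvariant. With $T=\frac14(R-1)s$, we have $s=m-2T$, and (2) holds.

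A braiding satisfies the braid relations, so $d=(r,\eta,T,\beta,m)$ is a datum by Lemma 1. It is determined by $\mathcal R$ through (3). We obtain a surjection of CQT Hopf algebras $q:B(d)\to B$ that is injective on $F_1$. It remains to show that $q$ is injective.

We first show that, in $\operatorname{gr}B(d)=B(f,0,0)$, the component $\Delta_{n-1,1}$ of the coproduct is injective in degree $n\ge1$. Write an element of degree $n$ as $x=\xi y^{\otimes n}$, where $\xi$ is a row over $A$. By averaging over $\mathfrak S_n$, we may assume that $\xi R_i=\xi$ for all $i$. Define functionals in degree one by $\partial_j(ay_l)=\varepsilon(a)\delta_{jl}$. Let $e_j$ be the standard basis of $V$. Since $y\otimes\Lambda=R(\Lambda\otimes y)$,
$$(1\otimes\partial_j)\Delta_{n-1,1}x=\sum_{k=1}^n\xi\big(y^{\otimes(k-1)}\otimes\Lambda\otimes y^{\otimes(n-k)}\big)e_j=n\,\xi\big(y^{\otimes(n-1)}\otimes\Lambda\big)e_j.$$
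Multiplying on the right by $(\Lambda^{-1}y)_j$ and summing over $j$ gives $nx$. This proves the claim.

Now suppose that $q$ is injective on $F_{n-1}$, with $n\ge2$, and let $x\in F_n\cap\ker q$. Project the identity $(q\otimes q)\Delta x=0$ to $B/q(F_{n-2})\otimes B/A$. Only the image of $\Delta_{n-1,1}[x]$ survives, and $\operatorname{gr}_{n-1}\otimes\operatorname{gr}_1$ embeds in this quotient. Hence $[x]=0$ in $\operatorname{gr}_n$, so $x\in F_{n-1}$ and $x=0$.

### Part (c)

Let a CQT structure on $B=B(f,\eta,T)$ have datum $(r,\tilde\eta,\tilde T,\beta,m)$. Then (1) and (2) hold in $B$ for both triples. Subtracting the two versions of (1) and using independence gives $r(\cdot,\Lambda)=f$ and $\alpha=\tilde\eta-\eta\in\mathrm{Der}$. Subtracting the two versions of (2) gives $\alpha\in\mathrm{Der}^+$ and $t=\tilde T-T\in I^-$.

Conversely, adding such $\alpha$ and $t$ does not change (1) or (2). By (a) and (b), it remains to check that it does not change $\tau$ or $\omega$ when $\mathrm{CQT}_f(A)\neq\emptyset$.

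By (6), adding $t$ does not change $\tau$. It changes $\omega$ by $\operatorname{Alt}\,\eta_{V\otimes V}t=0$.

Adding $\alpha$ does not change $\omega$, because $\operatorname{Alt}$ annihilates $\alpha_V\otimes1$ and $1\otimes\alpha_V$. By (4) and $(R-1)\alpha_V=0$, it changes $\tau_X$ by the common value of the two sides of (5). Now $R_1$ acts by $-1$ on the left side of (5) and by $+1$ on the right side. So this value is zero.

### Part (d)

By (7),
$$c_{P,X}c_{X,P}(x\otimes e)=x\otimes e+2G_X^{-1}\beta_Xx,\qquad Q^2(e\otimes e)=e\otimes e+2m.\tag{15}$$
A CQT structure is cotriangular exactly when the double braidings of a generating family of comodules are trivial. Since $V$ is transparent in $\mathcal C$, (15) gives the claim.

### Part (e)

The form $\overline{\mathcal R(x'^*,x^*)}$ satisfies the same multiplicativity rules as $\mathcal R(x,x')$. So the two forms agree if and only if they agree on the generating subcoalgebra $A+\sum_i\mathbb Cy_i$. Now use (3) and the identity $\mathcal R(y,a)=\mathcal R^{-1}(y,Sa)$. ∎

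## 6. Proof of Theorem B

Put $B'=B(d')$. For a 2-cocycle $\varphi$, the twist $B'^\varphi$ has the same coalgebra and the product
$$x\cdot x'=\varphi(x_{(1)},x'_{(1)})\,x_{(2)}x'_{(2)}\,\varphi^{-1}(x_{(3)},x'_{(3)}).$$
Its braiding is
$$c^\varphi_{U,W}=J_{W,U}\,c'_{U,W}\,J_{U,W}^{-1},\qquad J(x\otimes x')=x_{(0)}\otimes x'_{(0)}\,\varphi(x_{(1)},x'_{(1)}).$$
If $\varphi$ is trivial on $A\otimes A$, the old and new products $F_i\times F_j\to F_{i+j}$ agree modulo $F_{i+j-1}$. Hence $B'^\varphi$ is again a CQT affine extension, with the same $y$ and the same restriction to $A$.

**Necessity.** Let $(U,W)$ be $(X,P)$ or $(P,P)$. Let $H\subset U\otimes W$ be $X\otimes V$ or $V\otimes V$, respectively. Both $J_{U,W}-1$ and $c'_{W,U}c'_{U,W}-1$ vanish on $H$ and have image in $H$, by naturality with respect to $\iota$ and $p$. So they commute.

Twisting conjugates the double braiding by $J_{U,W}$, and therefore leaves it unchanged. By (15), $\beta$ and $m$ are unchanged.

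**Sufficiency.** Let $E=E(d,d')$. Write $u_U$ for the matrices over $E$ and $u'_U$ for those over $B'$. By (11), the formula
$$\delta((u_U)_{ij})=\sum_k(u_U)_{ik}\otimes(u'_U)_{kj}$$
makes $E$ a right $B'$-comodule algebra.

The canonical map $E\otimes E\to E\otimes B'$, $x\otimes x'\mapsto(x\otimes1)\delta(x')$, is filtered. By Proposition 2, its associated graded map is the canonical map of $B(f,0,0)$. This algebra is a Hopf algebra, by Theorem A(a) for the datum $(r,0,0,0,0)$. So the graded map is bijective, and hence so is the canonical map of $E$.

It follows that the coinvariants of $E$ are the scalars. It also follows that $E$ is an injective comodule, being a direct summand of $E\otimes E\cong E\otimes B'$.

The obvious colinear map $A+\sum_i\mathbb Cy_i\to E$ therefore extends to a colinear map $\psi:B'\to E$. It is convolution invertible by Takeuchi's lemma. By the theory of cleft extensions [M, §7.2],
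$$\varphi(x,x')=\psi(x_{(1)})\,\psi(x'_{(1)})\,\psi^{-1}(x_{(2)}x'_{(2)})$$
is a scalar-valued, invertible, normalized 2-cocycle. It is trivial on $A\otimes A$.

Since $\psi(u'_U)=u_U$, the definition of $\varphi$ gives $u_U\otimes u_W=J_{U,W}\,\psi(u'_U\otimes u'_W)$. Therefore
$$\begin{aligned}
c^\varphi_{U,W}(u_U\otimes u_W)&=J_{W,U}\,c'_{U,W}\,\psi(u'_U\otimes u'_W)\\
&=(u_W\otimes u_U)\,c'_{U,W}\\
&=c_{U,W}(u_U\otimes u_W),
\end{aligned}$$
where the last step is (11). The matrices $u_X$ and $u_P$ are invertible over $E$, so $c^\varphi_{U,W}=c_{U,W}$ for all letters. Thus $B'^\varphi$ has datum $d$, and Theorem A(b) identifies it with $B(d)$. ∎

## 7. Consequences and examples

**Corollary 3.** Let $B=B(f,\eta,T)$ be an affine extension with $\mathrm{Der}=0$. This holds, for example, if $\operatorname{Hom}^A(X,V\otimes X)=0$ for a family of comodules whose coefficients generate $A$ as an algebra. Let $r$ be any CQT structure on $A$.

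Then $r$ extends to $B$ if and only if $r\in\mathrm{CQT}_f(A)$, $\tau=0$ and $\omega=0$. In that case the extensions are parametrized by all coinvariant vectors of $V\otimes V$, and the Hopf algebra $B$ is a relative twist of $B(f,0,0)$.

*Proof.* Apply Theorem A(c), and then Theorem B to the data $(r,\eta,T,0,0)$ and $(r,0,0,0,0)$. ∎

Podleś's hypotheses 1 and 2 imply $\mathrm{Der}=0$. So Corollary 3 and Theorem A(d), (e) contain [P, Theorem 3.1]. His hypothesis 5 holds automatically whenever $r$ extends, and his extra condition on $m$ is automatic by (6).

It also follows that every CQT quantum Poincaré group of [PW2] is a 2-cocycle twist of the one with the same quantum Lorentz group, the same $f$, and $\eta=0$, $T=0$.

**Orthogonal groups.** Let $A=\mathcal O(SO_N)$, $V=\mathbb C^N$ and $f=\varepsilon\cdot1$, with $N\ge3$. Since $\Lambda$ generates $A$, we have $\mathrm{CQT}_f(A)=\{\varepsilon\otimes\varepsilon\}$. Also
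$$I^-=0,\qquad I^+=\mathbb Cg\ \text{ with }g=\sum_ie_i\otimes e_i,\qquad \mathrm{Der}=(V\otimes\mathfrak{so}_N)^{SO_N}.$$
For $N\ge4$ the last space is zero, and Corollary 3 applies.

For $N=3$ we have $\mathrm{Der}^+=0$ and $\mathrm{Der}^-=\mathbb C\beta^0$, where $(\beta^0_V)_{ij,k}=\epsilon_{ijk}$. The right sides of $(*)$ are then multiples of two fixed nonzero tensors. So a solution can exist only if
$$\tau_X=\lambda(\beta^0_V\otimes1)\beta^0_X,\qquad\omega=\mu(\beta_V^0\otimes1)g\tag{16}$$
for some scalars $\lambda,\mu$. For $\beta=x\beta^0$ and $m=wg$, the equations $(*)$ read $x^2=\lambda$ and $-2xw=\mu$. Theorem A gives the following.

**Corollary 4.** Let $N=3$ and assume (16).

- If $\lambda\ne0$, then $B(f,\eta,T)$ is an affine extension with exactly two CQT structures, whatever the value of $\mu$. Neither is cotriangular.
- If $\lambda=\mu=0$, it is an affine extension whose CQT structures form a line.
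- If $\lambda=0$ and $\mu\ne0$, it is not a CQT affine extension.

For an explicit family, take $v\in\mathbb C^3$, any antisymmetric $T$, and $\eta_i=ve_i^{\mathsf T}-e_iv^{\mathsf T}\in\mathfrak{so}_3$. Then $Z_{ij,k}=v_j\delta_{ik}-\delta_{ij}v_k$, and
$$\tau_{ij}=[\eta_i,\eta_j]-v_i\eta_j+v_j\eta_i=-(v\cdot v)(e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}),\qquad\omega=-2\operatorname{Alt}(v\otimes T).$$
So (16) holds with $\lambda=-v\cdot v$. The case $T=0$ is the three-dimensional $\kappa$-deformation; compare [CGST].

If $v\cdot v\ne0$ and $\operatorname{Alt}(v\otimes T)\ne0$, we obtain a CQT Hopf algebra with $\tau\ne0$ and $\omega\ne0$, although $A$ is cosemisimple and $V$ is simple. Podleś's criterion is therefore false without his hypothesis 2, and both correction terms in $(*)$ are needed.

## 8. Proof of Theorem C

Let $(B,\mathcal R)$ be a finite-dimensional CQT Hopf algebra whose coradical $A$ is a Hopf subalgebra. Let $r$ be the restriction of $\mathcal R$ to $A$. By the Larson–Radford theorems [LR], $A$ is semisimple and $S^2=\mathrm{id}$ on $A$.

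**Step 1: generation in degree one.** Let $B_n$ be the coradical filtration and $\pi:\operatorname{gr}B\to A$ the projection. By [AS], $\operatorname{gr}B=D\#A$, where
$$D=\{x:(1\otimes\pi)\Delta x=x\otimes1\}$$
is a connected graded Hopf algebra in Yetter–Drinfeld modules over $A$, whose space of primitives is $D_1$.

The top-degree part of the commutation axiom for $\mathcal R$ gives, in $\operatorname{gr}B$,
$$w_{(1)}x_{(1)}\,r(\pi x_{(2)},\pi w_{(2)})=r(\pi x_{(1)},\pi w_{(1)})\,x_{(2)}w_{(2)}.$$
Take one argument in $A$ and the other in $D$, in both orders, and then take both in $D$. For $a\in A$ and $x,w\in D$ this gives
$$a_{(1)}xS(a_{(2)})=r(x_{(-1)},a)\,x_{(0)}=r^{-1}(a,x_{(-1)})\,x_{(0)},$$
$$wx=r(x_{(-1)},w_{(-1)})\,x_{(0)}w_{(0)}.$$
The first line says that $D$ is a transparent left $A$-comodule, and that its Yetter–Drinfeld braiding is the one defined by $r$. The second says that $D$ is commutative for this braiding.

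A super fibre functor on transparent left comodules thus sends $D$ to a finite-dimensional, connected graded, supercommutative Hopf superalgebra. By the Milnor–Moore theorem, its dual is the enveloping algebra of a Lie superalgebra. Finite dimension forces this Lie superalgebra to be purely odd, hence abelian. So the image of $D$ is an exterior algebra, generated by its primitives.

The functor is exact and faithful, so $D_1$ generates $D$. Hence $B_1$ generates $B$.

**Step 2: $B$ is an affine extension.** The quotient $B_1/A$ is a Hopf bimodule over $A$. By the fundamental theorem of Hopf modules, a basis $\bar y_i$ of its right coinvariants is a left $A$-basis. The left coaction has the form $\bar y_i\mapsto\sum_j\Lambda_{ij}\otimes\bar y_j$. This defines $V$.

Choose a coalgebra projection $\rho:B\to A$ [M, Theorem 5.4.2], and lift $\bar y_i$ to $y_i\in B_1\cap\ker\rho$. We have $\Delta y_i\in A\otimes B_1+B_1\otimes A$ and $(\rho\otimes\rho)\Delta y_i=0$. Therefore $\Delta y_i=\sum_j\Lambda_{ij}\otimes y_j+y_i\otimes1$.

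By Step 1, $B$ is an affine extension. By Theorem A, $(B,\mathcal R)=B(d)$ for a datum $d$, and $\dim B=\dim A\cdot\dim\operatorname{Sym}_R$.

The space $\operatorname{Sym}^n_R$ is dual to the subcomodule of $\mathfrak S_n$-invariants in $V^{\otimes n}$. The super fibre functor preserves Frobenius–Perron dimensions, which here are ordinary dimensions. So $\operatorname{Sym}_R$ is finite-dimensional exactly when $V$ is purely odd, and its dimension is then $2^{\dim V}$.

**Step 3: $\beta=0$.** The spherical structure of $\mathcal C$ with positive dimensions defines a ribbon twist $\theta$. It equals $-1$ on purely odd transparent objects (see [BN, §2]). Since $V$ is transparent, $\theta_{V\otimes X}=-1\otimes\theta_X$.

For simple $X$, the twist $\theta_X$ is a nonzero scalar. Naturality of $\theta$ then forces $\operatorname{Hom}^A(X,V\otimes X)=0$. Hence $\mathrm{Der}=0$ and $\beta=0$.

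**Step 4: removing $\eta$.** Let $A$ act on $P$ by $a\mapsto\mathcal R(a,u_P)$. Since $A$ is semisimple, the submodule $V$ has a complement $\mathbb C(e+v)$ with $v\in V$. Replacing $e$ by $e+v$ replaces $y$ by $y+\Lambda v-v$, and the new datum has $\eta=0$.

Now $\omega=0$, and $(*)$ reduces to the stated condition on $T$. So $B$ is on the list.

Conversely, each entry of the list is a datum. By Theorem A and the dimension count in Step 2, it gives a CQT Hopf algebra of dimension $2^{\dim V}\dim A$. Its coradical is $A$, because $F_0=A$ is cosemisimple. The assertion about twisting follows from Theorem B. ∎
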